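\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[linesnumbered,algoruled,boxed,lined]{algorithm2e}

\newcommand{\rr}{\mathbb R}
\newcommand{\ee}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\left|{#1}\right|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Capturing the Gains from Fair Division\\ Given Private Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Players with additive values for divisible goods can always split every good equally. The purpose of a fair division procedure is to do better than that. We ask how much of the possible improvement survives when values are private and there is no money. Under divide-and-choose, almost none of it need survive.

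Our main result is that, with three or more players, private information costs only a constant factor. We give a polynomial-time mechanism in which honesty is a dominant strategy, nothing is discarded, and everyone does at least as well as under equal division. On every profile of values, its outcome is in an approximate core measured in \emph{gains}: no coalition, including the set of all players, can use its own shares to multiply each member's gain over equal division by more than 40. With $k$ players, the mechanism also captures a $(1-2/k)/e$ fraction of the largest possible gain in Nash welfare.

With two players, no dominant-strategy mechanism has a guarantee of either kind. For that case we show that a variant of divide-and-choose, in which the divider names prices, captures at least a $0.282$ fraction of the first-best surplus in every equilibrium, under any prior and any correlation. The analysis of this variant is tight.
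\end{abstract}

\section{Introduction}\label{secIntro}

Three siblings inherit a farm, a share portfolio, and a summer house. They could each take a third of everything, and nobody could call the result unfair. If they look for a cleverer procedure, it is because their tastes differ, so that all three could do better. The value of a procedure lies in how much of this improvement it delivers.

The obstacle is that tastes are private. Tucker-Foltz and Zeckhauser \cite{TZ} analyzed the oldest procedure, divide-and-choose, when the divider has only a prior over the chooser's values. They found that he hedges, splitting many goods between the piles to make her choice more predictable. But a good that is split evenly yields no improvement at all. We will see that hedging can consume nearly everything there was to gain.

Could another procedure do better? A line of impossibility theorems that begins with Hurwicz \cite{Hurwicz} says that honesty, fairness, and exact efficiency cannot all be had. The best-known positive answer is the Partial Allocation mechanism of Cole, Gkatzelis, and Goel \cite{CGG}. It makes honesty a dominant strategy and gives each player at least $1/e$ of her utility in the competitive equilibrium from equal incomes. This is of little use to our siblings. If the competitive outcome would make each of them 20\% better off than equal division, then $1/e$ of it is less than half of what they started with. In fact, when their tastes coincide, Partial Allocation discards five ninths of the estate.

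What the siblings need is a mechanism that first guarantees them their thirds, and then secures a definite part of the 20\%. For markets with money, guarantees on such \emph{gains from trade} have been a central goal of recent work. This paper obtains them for fair division without money.

\subsection{Our contributions}\label{subContributions}

A player's \emph{gain} is the proportion by which her utility exceeds her utility from equal division. Section \ref{secModel} sets out the model, which allows any number $k$ of players and any number $n$ of goods.

In Section \ref{secMechanism} we introduce the \emph{swap mechanism}. Each player starts with an identical pile, and every two players take a bundle from each other's piles, choosing from a menu set by everyone else. The mechanism is truthful, needs no prior, and allocates all of the goods. Our main result, proved in Section \ref{secWelfare}, is that for $k\ge3$ its gains $\gamma_1,\dots,\gamma_k$ are nonnegative and satisfy
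\[
\prod_{i\in T}(1+40\gamma_i)\ \ge\ \prod_{i\in T}(1+\gamma_i')
\]
for every set $T$ of players and all gains $\gamma'$ that $T$ could achieve by redividing its own shares with full information (Theorem \ref{thmCore}). Taking $T$ to be everyone gives approximate Pareto efficiency in gains. The other choices of $T$ say that no group is shortchanged. For the set of all players we also obtain a better constant: the gain in Nash welfare is at least $(1-2/k)/e$ times the maximum (Theorem \ref{thmNash}). To our knowledge, no truthful mechanism was known to guarantee any constant fraction of this gain. We also show that the guarantee has to be stated for groups, since no truthful and proportional mechanism gives each individual a constant fraction of her own competitive gain (Proposition \ref{proIndividual}).

Section \ref{subUtilitarian} considers the more demanding utilitarian benchmark. Here fairness is itself costly: even with known values, a proportional rule can guarantee only $1/k$ of the first-best surplus. A simple mechanism that is truthful and envy-free comes within a factor $1-1/(k-1)^2$ of this limit (Theorem \ref{thmUtilitarian}).

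Section \ref{secTwo} returns to two players, who have no third party to set their menu. Dominant strategies now guarantee no positive fraction of the gains (Proposition \ref{proTwoImpossible}), so three is exactly the number of players at which our main result becomes possible. Divide-and-choose guarantees no positive fraction either, whoever divides (Proposition \ref{proDCFails}). We repair it by having the divider appraise the goods. The resulting game has a constant guarantee in every Bayesian equilibrium, and we determine that constant exactly (Theorem \ref{thmAppraise}).

\subsection{Related work}\label{subRelated}

Hurwicz \cite{Hurwicz} showed that no strategy-proof rule for two-person exchange is both efficient and individually rational. Serizawa \cite{Serizawa} extended this to any number of agents. For the linear preferences that we study, Cho and Thomson \cite{ChoThomson} showed that no strategy-proof and efficient rule treats equals equally.

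The closest earlier work is Partial Allocation \cite{CGG}, which we use as a subroutine. It applies to more general utilities than ours and is envy-free for additive values, but it discards goods and can give every player a negative gain. Truthful rules that do guarantee the equal share include those derived from wagering mechanisms by Freeman, Witkowski, Wortman Vaughan, and Pennock \cite{FWVP}, and the fractional rule of Ma, Tao, and Wang \cite{MTW}. These were designed for other goals. The latter, for instance, gives nobody more than $2/k$ of any good, whereas efficiency may require giving her all of it. Gkatzelis, Psomas, Tan, and Verma \cite{GPTV} obtain fairness under Bayesian incentives for neutral priors. Halpern, Psomas, and Zhang \cite{HPZ} obtain welfare guarantees when many goods have independent random values. Our guarantees need no distributional assumptions.

When money is available, private information prevents efficient bilateral trade \cite{MS}, although a symmetric partnership with equal shares can be dissolved efficiently \cite{CGK}. McAfee \cite{McAfee} observed that the buy-sell clause, the monetary form of divide-and-choose, is inefficient. Deng, Mao, Sivan, and Wang \cite{DMSW} proved that a constant fraction of the first-best gains from bilateral trade is attainable. Sharp constants have recently been found for matching markets \cite{BWZ} and multidimensional markets \cite{BCWWX}. These results use transfers, independent priors, and Bayesian incentives. Our main theorem uses none of the three. It relies instead on the players having equal claims.

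Several of our ingredients are borrowed. Excluding one player and handing her the others' payments is an idea of Green and Laffont \cite{GL}; see also \cite{Bailey,Cavallo,Faltings}. Our analysis uses Shmyrev's formulation of linear Fisher markets \cite{Shmyrev} and the exchange property of network flows that underlies discrete convex analysis \cite{Murota}. Echenique and N\'u\~nez \cite{EN} study a game in which one player prices and the other chooses, with money and complete information. The averaging over deviations in Theorem \ref{thmAppraise} is in the style of smoothness arguments for auctions \cite{ST}.

\section{Model}\label{secModel}

There is a set $N$ of $k$ players and one unit of each of $n$ divisible goods. As in \cite{TZ}, an indivisible good can be treated as divisible by using lotteries, provided the players are risk-neutral. A \emph{bundle} is a vector in $\rr^n_{\ge0}$, and $\one$ is the bundle containing everything. Player $i$ has a private, nonzero value vector $v_i\in\rr^n_{\ge0}$, and her utility for a bundle $x_i$ is $v_i\cdot x_i$. We scale all values and reports so that $v_i\cdot\one=1$. An \emph{allocation} is a list $x$ of bundles with $\sum_ix_i\le\one$. It is \emph{complete} if equality holds.

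The \emph{gain} of player $i$ is
\[
\gamma_i(x):=k\,(v_i\cdot x_i)-1 .
\]
An allocation is \emph{proportional} if all gains are nonnegative, and \emph{envy-free} if $v_i\cdot x_i\ge v_i\cdot x_j$ for all $i$ and $j$. A \emph{mechanism} maps reported values to an allocation. It is \emph{truthful} if an honest report maximizes each player's utility, whatever the others report. Randomized mechanisms add nothing to this model, because a lottery can be replaced by its expected allocation.

We evaluate gains in three ways.
\begin{itemize}
\item A \emph{redivision} by a nonempty coalition $T\subseteq N$ is a list of bundles $(y_i)_{i\in T}$ with $\sum_{i\in T}y_i\le\frac{\abs T}{k}\one$. A proportional allocation $x$ is in the \emph{$C$-core} if no coalition has a redivision with $\gamma_i(y)\ge C\gamma_i(x)$ for all of its members, strictly for at least one. The $1$-core is the usual core from equal division. Note that $C$ multiplies gains only, which is much more demanding than letting it multiply utilities.
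\item The \emph{Nash gain} of $x$ is $G(x):=\prod_{i}(1+\gamma_i(x))^{1/k}-1$, the proportion by which the geometric mean of the utilities exceeds its value at equal division. Its maximum, $G^*$, is attained at the competitive equilibrium from equal incomes \cite{EG}.
\item The \emph{surplus} of $x$ is $U(x):=\sum_iv_i\cdot x_i-1$. Its maximum, the \emph{first-best surplus}, is $U^*=\sum_g\max_iv_{ig}-1$.
\end{itemize}

For $T\subseteq N$, let $\chi_T\in\rr^N$ be its indicator vector. We abbreviate $\chi_i:=\chi_{\{i\}}$ and $\chi_{-i}:=\chi_{N\setminus\{i\}}$. For a vector $w$, we write $w^+$ for its positive part and $w(T)$ for $\sum_{i\in T}w_i$.

\section{A truthful mechanism for three or more players}\label{secMechanism}

In this section and the next, $k\ge3$ and $m:=k-1$.

\subsection{The swap mechanism}

We first describe the idea. Split the goods into $k$ identical piles, one per player. Divide the pile of player $j$ among \emph{the other players} using Partial Allocation. That mechanism maximizes the product of their utilities and then withholds part of each bundle, as a charge for the harm its recipient does to the rest. We return everything withheld to $j$, whose report played no part in dividing her pile.

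It may seem that $j$ is badly exposed, since the others can strip her pile of all that she likes. What protects her is a symmetry. The terms on which $i$ takes from the pile of $j$ depend only on the other $k-2$ players, and they are exactly the terms on which $j$ takes from the pile of $i$. So $j$ could always take back a copy of whatever $i$ took.

For distinct players $i$ and $j$, define
\[
M_j:=\max_x\prod_{a\ne j}v_a\cdot x_a,\qquad M_{ij}:=\max_x\prod_{a\ne i,j}v_a\cdot x_a,
\]
where the maxima are over all allocations. These numbers are positive. Algorithm \ref{algSwap} gives the formal description. Each maximization is the computation of a linear Fisher market equilibrium, so the algorithm runs in polynomial time on rational inputs \cite{DPSV}.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{Reported values $v_1,\dots,v_k$, where $k\ge3$.}
\KwOut{A complete allocation $x$.}
\For{$j\in N$}{
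 $x^j\gets$ a complete allocation among $N\setminus\{j\}$ attaining $M_j$, chosen without reference to $v_j$\;
 \For{$i\in N\setminus\{j\}$}{
  $f^j_i\gets\big(\prod_{a\ne i,j}v_a\cdot x^j_a\big)\big/M_{ij}$\;
 }
}
\For{$i\in N$}{
 $x_i\gets\frac1k\Big(\one+\sum_{j\ne i}\big(f^j_i\,x^j_i-f^i_j\,x^i_j\big)\Big)$\;
}
\Return{$x$}\;
\caption{The swap mechanism.}\label{algSwap}
\end{algorithm}

The next lemma follows from the arguments of \cite{CGG}, which we include for completeness.

\begin{lemma}\label{lemTruthful}
Each $f^j_i$ lies in $[1/e,1]$. The swap mechanism is truthful and returns a complete allocation.
\end{lemma}

\begin{proof}
The definition of $M_{ij}$ gives $f^j_i\le1$. For the lower bound, let $y$ attain $M_{ij}$. The first-order condition for the optimality of $x^j$ says that $\sum_{a\ne j}(v_a\cdot y_a)/(v_a\cdot x^j_a)\le m$. We drop the term $a=i$ and apply the AM--GM inequality to the other $m-1$ terms, obtaining $1/f^j_i\le(m/(m-1))^{m-1}<e$.

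Since $\sum_{j\ne i}f^i_jx^i_j\le\one$, each $x_i$ is nonnegative. The swaps cancel when we sum over $i$, so the allocation is complete.

Finally, the report of $i$ affects $x_i$ only through the terms $f^j_ix^j_i$. Her true value for such a term is
\[
(v_i\cdot x^j_i)\prod_{a\ne i,j}(v_a\cdot x^j_a)\Big/M_{ij}.
\]
The denominator does not depend on her report, and an honest report leads to an allocation $x^j$ that maximizes the numerator.
\end{proof}

\subsection{What each player gains}

The fractions $f^j_i$ are hard to control individually. We get around this by bounding each player's gain in terms of a quantity that does not involve them. Define the \emph{credit} of player $i$ to be
\begin{equation}\label{equCredit}
\ell_i:=\ln m+\frac1m\sum_{j\in N}\ln M_j-\ln M_i .
\end{equation}

\begin{lemma}\label{lemGain}
The output $x$ of the swap mechanism is proportional, and for every player $i$,
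\[
\gamma_i(x)\ge\frac{\exp(\ell_i)-1}{e}.
\]
\end{lemma}

\begin{proof}
Fix $i$, and for $j\ne i$ let $c_j:=(v_j\cdot x^i_j)M_j/M_i$. If we start from $x^i$ and hand the bundle of $j$ to $i$, we get an allocation among $N\setminus\{j\}$ whose product of utilities is $M_i(v_i\cdot x^i_j)/(v_j\cdot x^i_j)$. This is at most $M_j$, so $v_i\cdot x^i_j\le c_j$. Moreover,
\[
f^j_i\,(v_i\cdot x^j_i)=\frac{M_j}{M_{ij}}=f^i_j\,c_j .
\]
Therefore
\[
\gamma_i(x)=\sum_{j\ne i}f^i_j\big(c_j-v_i\cdot x^i_j\big),
\]
and every term is nonnegative. This proves proportionality. It also allows us to replace each $f^i_j$ by $1/e$. Since $x^i$ is complete, we get $\gamma_i(x)\ge(\sum_{j\ne i}c_j-1)/e$. By the AM--GM inequality,
\[
\sum_{j\ne i}c_j\ge m\Big(M_i\prod_{j\ne i}\frac{M_j}{M_i}\Big)^{1/m}=\exp(\ell_i).\qedhere
\]
\end{proof}

\section{Welfare of the coalitions}\label{secWelfare}

By Lemma \ref{lemGain}, it remains to show that the credits of each coalition are large compared with what it could achieve alone. The difficulty is that the credits are defined by markets of $k-1$ players. These might be dominated by outsiders whose gains are far larger than those of the coalition, so we cannot afford any error term that involves the outsiders' gains. Our approach is to connect the coalition's market to the large markets through a sequence of markets with fractional budgets.

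\subsection{Markets with unequal budgets}

For a nonzero vector of \emph{budgets} $w\in\rr^N_{\ge0}$, define
\begin{equation}\label{equF}
F(w):=\max_x\sum_{i:\,w_i>0}w_i\ln\frac{v_i\cdot x_i}{w_i/w(N)},\qquad\qquad \Phi(w):=F(w)-\ell\cdot w,
\end{equation}
where the maximum is over all allocations. Thus $F(w)$ measures how much the players can improve on dividing every good in proportion to $w$, and $\Phi(w)$ is the part of this improvement that their credits fail to cover. Both functions are homogeneous of degree one. Dividing in proportion to $w$ shows that $F(w)\ge0$, so
\begin{equation}\label{equTrivial}
\Phi(w)\ge-\ell\cdot w .
\end{equation}
Scaling the supply by $\abs T/k$ shows that
\begin{equation}\label{equCoalitionValue}
F(\chi_T)=\max\Big\{\sum_{i\in T}\ln(1+\gamma_i(y))\ :\ y\text{ is a redivision by }T\Big\}.
\end{equation}
Our goal is therefore an upper bound on $\Phi(\chi_T)$. Summing (\ref{equCredit}) over $i\ne j$ gives $\ell(N\setminus\{j\})=m\ln m+\ln M_j=F(\chi_{-j})$. In other words,
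\begin{equation}\label{equVertices}
\Phi(\chi_{-j})=0\qquad\text{for every }j\in N .
\end{equation}

The structural fact that we need is that two markets can trade budget toward each other without lowering their total value. Its proof, a flow decomposition argument, is in Appendix \ref{appExchange}.

\begin{lemma}\label{lemExchange}
The function $\Phi$ is concave on the budget vectors of any fixed total. Furthermore, suppose that $w(N)=w'(N)$ and $0<\alpha\le w_i-w'_i$. Then there is a vector $\mu$ with $0\le\mu\le(w'-w)^+$ and $\mu(N)=\alpha$ such that
\[
\Phi(w)+\Phi(w')\le\Phi(w-\alpha\chi_i+\mu)+\Phi(w'+\alpha\chi_i-\mu).
\]
\end{lemma}

A first consequence concerns one player taking over the budgets of several others.

\begin{lemma}\label{lemTakeover}
Suppose $w_j=1$ for all $j\in J$, and let $i\notin J$. Then
\[
\Phi\big(w+\abs J\chi_i-\chi_J\big)+(\abs J-1)\,\Phi(w)\le\sum_{j\in J}\Phi(w+\chi_i-\chi_j).
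\]
In particular, every credit $\ell_i$ is nonnegative.
\end{lemma}

\begin{proof}
Write $z_J:=w+\abs J\chi_i-\chi_J$. For $j\in J$, apply Lemma \ref{lemExchange} to $w$ and $z_J$ at coordinate $j$, with $\alpha=1$. The only possible $\mu$ is $\chi_i$, so
$\Phi(w)+\Phi(z_J)\le\Phi(w+\chi_i-\chi_j)+\Phi(z_{J\setminus\{j\}})$.
The inequality follows by induction on $\abs J$. Taking $w=\chi_{-i}$ and $J=N\setminus\{i\}$, and using (\ref{equTrivial}) and (\ref{equVertices}), we obtain $-m\ell_i\le\Phi(m\chi_i)\le0$.
\end{proof}

Next we bound $\Phi$ on the simplex spanned by the vectors $\chi_{-j}$. The first bound will serve when credits are large, and the second when they are small.

\begin{lemma}\label{lemSimplex}
Let $\nu$ be a probability vector on $N$.
\begin{enumerate}[label={(\roman*)}]
\item\label{itmLarge} $\Phi(\chi_N-\nu)\le-\sum_i(1-\nu_i)\ln(1-\nu_i)\le1$.
\item\label{itmSmall} If $\nu$ is supported on a set $L$ with $\abs L\le k-2$, then $\Phi(\chi_N-\nu)\le\ell\cdot\nu+\dfrac{\ell(L)}{k-\abs L-1}$.
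\end{enumerate}
\end{lemma}

\begin{proof}
Let $w:=\chi_N-\nu=\sum_j\nu_j\chi_{-j}$.

For \ref{itmLarge}, we may assume by (\ref{equVertices}) that $\nu$ is not a point mass, so that all $w_i$ are positive. If $x$ attains $F(w)$, then
\[
\sum_iw_i\ln(m\,v_i\cdot x_i)=\sum_j\nu_j\sum_{i\ne j}\ln(m\,v_i\cdot x_i)\le\sum_j\nu_jF(\chi_{-j})=\ell\cdot w .
\]
Hence $\Phi(w)\le-\sum_iw_i\ln w_i\le\sum_i(1-w_i)=1$.

For \ref{itmSmall}, let $J:=N\setminus L$. For each $i\in L$, Lemma \ref{lemTakeover} and (\ref{equTrivial}) give
\[
(\abs J-1)\,\Phi(w)\le\sum_{j\in J}\Phi(w+\chi_i-\chi_j)+\ell(L)-\ell\cdot\nu+\abs J\ell_i .
\]
Average these inequalities with weights $\nu_i$. For fixed $j$, the vectors $w+\chi_i-\chi_j$ average to $\chi_{-j}$, so by concavity their values under $\Phi$ average to at most zero. This leaves $(\abs J-1)\Phi(w)\le\ell(L)+(\abs J-1)\,\ell\cdot\nu$.
\end{proof}

To move a coalition's market toward this simplex, we use two operations. The first is the key step, as it admits an outsider at no cost, whatever her values are.

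\begin{lemma}\label{lemMoves}
Let $w$ be a budget vector with $w(N)=m$.
\begin{enumerate}[label={(\roman*)}]
\item\label{itmAdmit} Suppose $w_j=0$. Let $A\subseteq N\setminus\{j\}$ be a nonempty set containing every player whose budget exceeds $1$. Then there is a probability vector $\mu\le w$, supported on $A$, with $\Phi(w+\chi_j-\mu)\ge\Phi(w)$.
\item\label{itmDrain} Suppose $0<\alpha\le\min\{1,w_i\}$. Then there is a vector $\mu$ with $0\le\mu\le(\chi_{-i}-w)^+$ and $\mu(N)=\alpha$ such that $\Phi(w-\alpha\chi_i+\mu)\ge\Phi(w)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{itmAdmit}, restrict $\Phi$ to the budget vectors of total $m$ whose $j$th coordinate is zero. The point $\chi_{-j}$ is in the relative interior of this set, so the restriction has a supergradient $\lambda$ there. Choose $a\in A$ maximizing $\lambda_a$. Apply Lemma \ref{lemExchange} to $\chi_{-a}$ and $w$ at coordinate $j$, with $\alpha=1$. We obtain a probability vector $\mu\le(w-\chi_{-a})^+$, which is thus at most $w$ and supported on $A$, such that
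\[
\Phi(w)=\Phi(\chi_{-a})+\Phi(w)\le\Phi(\chi_{-j}-\chi_a+\mu)+\Phi(w+\chi_j-\mu).
\]
The first term on the right is at most $\Phi(\chi_{-j})+\lambda\cdot\mu-\lambda_a$, which is at most zero by the choice of $a$.

For \ref{itmDrain}, apply Lemma \ref{lemExchange} to $w$ and $\chi_{-i}$ at coordinate $i$. This gives
\[
\Phi(w)\le\Phi(w-\alpha\chi_i+\mu)+\Phi(\chi_{-i}+\alpha\chi_i-\mu).
\]
The vector in the last term lies in $[0,1]^N$ and has total $m$. That term is therefore at most $1$ by Lemma \ref{lemSimplex} \ref{itmLarge}.
\end{proof}

\subsection{The approximate core}

We can now bound the shortfall of a coalition using only the credits of its own members.

\begin{lemma}\label{lemCoalition}
For every nonempty $T\subseteq N$,
\begin{equation}\label{equCoalition}
\Phi(\chi_T)\le\sum_{i\in T}\min\{3\ell_i,2\}.
\end{equation}
For the set of all players, we have moreover
\begin{equation}\label{equGrand}
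\Phi(\chi_N)\le\min\Big\{\frac{\ell(N)}{k-2},\ k\ln\frac km\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
There are three cases, according to the size $t:=\abs T$.

\textbf{Case 1:} $t=k$. By Lemma \ref{lemTakeover} with $w=\chi_N$ and $J=N\setminus\{i\}$, together with (\ref{equTrivial}),
\[
-k\ell_i+(k-2)\Phi(\chi_N)\le\sum_{j\ne i}\Phi(\chi_{-j}+\chi_i).
\]
Sum over $i$. For fixed $j$, the vectors $\chi_{-j}+\chi_i$ with $i\ne j$ average to $\frac km\chi_{-j}$, where $\Phi$ vanishes. So the right-hand sides sum to at most zero, and $(k-2)\Phi(\chi_N)\le\ell(N)$. Next, Lemma \ref{lemSimplex} \ref{itmLarge} with uniform $\nu$ gives $\frac mk\Phi(\chi_N)\le m\ln\frac km$. This proves (\ref{equGrand}). Since $k\ln\frac km\le\frac km<2$, it also proves (\ref{equCoalition}).

\textbf{Case 2:} $t=k-1$. Here $\Phi(\chi_T)=0$ by (\ref{equVertices}).

\textbf{Case 3:} $t\le k-2$. Let $K:=m/t>1$. Split $T$ into $L:=\{i\in T:\ell_i\le2/3\}$ and $H:=T\setminus L$. We start from the budgets $K\chi_T$, which have total $m$, and change them until everyone outside $L$ has budget $1$. Along the way we keep a set $A$ of \emph{active} players, initially $T$. Active budgets stay in $[0,K]$, and inactive budgets are $0$ or $1$.

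First, apply Lemma \ref{lemMoves} \ref{itmAdmit} to each $j\notin T$ in turn. Active budgets only fall, $\Phi$ does not decrease, and afterward all inactive budgets are $1$.

Next, consider each $i\in H$ in turn. If $i$ is the only active player, stop. Otherwise, reduce her budget to zero by at most $\lceil K\rceil\le2K$ applications of Lemma \ref{lemMoves} \ref{itmDrain}. These raise only budgets that are below $1$, and never past $1$, so inactive budgets are untouched. Then remove $i$ from $A$ and give her budget $1$ by Lemma \ref{lemMoves} \ref{itmAdmit}.

The final budget vector $w$ satisfies
\begin{equation}\label{equAfterMoves}
K\,\Phi(\chi_T)\le\Phi(w)+2K\abs H .
\end{equation}
We claim that $\Phi(w)\le3K\ell(L)$. If $L$ is empty, the process stopped with $m$ inactive players of budget $1$. Then $w=\chi_{-i}$ for some $i$, and $\Phi(w)=0$. Otherwise, $w$ equals $1$ outside $L$ and lies in $[0,K]$ on $L$, with $w(L)=\abs L-1$. Set
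\[
r:=\sum_{i\in L}(K-w_i)=\abs L(K-1)+1,
\]
and note that $1\le r\le t(K-1)+1=k-t$. Let $\nu$ be the probability vector on $L$ given by $\nu_i:=(K-w_i)/r$. Comparing coordinates shows that
\[
\chi_N-\nu=\frac1r\,w+\Big(1-\frac1r\Big)\frac1{\abs L}\sum_{i\in L}\chi_{-i}.
\]
By concavity and (\ref{equVertices}), followed by Lemma \ref{lemSimplex} \ref{itmSmall},
\[
\Phi(w)\le r\,\Phi(\chi_N-\nu)\le\sum_{i\in L}(K-w_i)\ell_i+\frac{r\,\ell(L)}{k-\abs L-1}\le\Big(K+\frac{k-t}{k-t-1}\Big)\ell(L)\le3K\ell(L).
\]
This proves the claim. Substituting into (\ref{equAfterMoves}) gives $\Phi(\chi_T)\le3\ell(L)+2\abs H$, which is (\ref{equCoalition}).
\end{proof}

This brings us to the main result of the paper.

\begin{theorem}\label{thmCore}
For any $k\ge3$ players and any number of goods, the swap mechanism is truthful and returns a complete, proportional allocation $x$. For every coalition $T$ and every redivision $y$ by $T$,
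\[
\prod_{i\in T}\big(1+40\,\gamma_i(x)\big)\ \ge\ \prod_{i\in T}\big(1+\gamma_i(y)\big).
\]
In particular, $x$ is always in the $40$-core.
\end{theorem}

\begin{proof}
The first sentence follows from Lemmas \ref{lemTruthful} and \ref{lemGain}. Let $h(s):=s+\min\{3s,2\}$. By (\ref{equCoalitionValue}) and (\ref{equCoalition}),
\[
\prod_{i\in T}(1+\gamma_i(y))\le\exp F(\chi_T)\le\prod_{i\in T}\exp h(\ell_i).
\]
Consider the ratio $(e^{h(s)}-1)/(e^s-1)$. For $0<s\le2/3$ it equals $1+e^s+e^{2s}+e^{3s}$, which is increasing. For $s\ge2/3$ it equals $e^2+(e^2-1)/(e^s-1)$, which is decreasing. Its maximum is thus $1+e^{2/3}+e^{4/3}+e^2<14.2$. Since $\ell_i\ge0$, Lemma \ref{lemGain} gives
\[
\exp h(\ell_i)\le1+14.2\,(\exp(\ell_i)-1)\le1+14.2\,e\,\gamma_i(x)\le1+40\,\gamma_i(x).\qedhere
\]
\end{proof}

We have not tried to optimize the number 40. For the players as a whole, the loss is much smaller.

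\begin{theorem}\label{thmNash}
On every profile, the output $x$ of the swap mechanism has Nash gain
\[
G(x)\ge\frac1e\Big(1-\frac2k\Big)G^* .
\]
\end{theorem}

\begin{proof}
Let $a:=\ell(N)/k$ and $b:=F(\chi_N)/k$, so that $G^*=e^b-1$. Lemma \ref{lemGain} says that $1+\gamma_i(x)\ge(1-1/e)+\exp(\ell_i)/e$. The geometric mean is superadditive, so $G(x)\ge(e^a-1)/e$. The two bounds in (\ref{equGrand}) say that $a\ge\frac{k-2}{m}b$ and $e^a\ge\frac mke^b$. Since $1-e^{-s}$ is increasing and concave, and vanishes at zero,
\[
e^a-1=e^a(1-e^{-a})\ge\frac mk\,e^b\cdot\frac{k-2}{m}(1-e^{-b})=\Big(1-\frac2k\Big)G^*.\qedhere
\]
\end{proof}

As $k$ grows, this fraction of the \emph{gain} in Nash welfare approaches $1/e$, the fraction that Partial Allocation guarantees of Nash welfare itself. Partial Allocation also compares each individual with the competitive equilibrium. That comparison cannot be carried over to gains, as we prove in Appendix \ref{appIndividual}.

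\begin{proposition}\label{proIndividual}
For any $k\ge2$, any truthful and proportional mechanism, and any $\varepsilon>0$, there is a profile with two goods on which some player's gain is less than $\varepsilon$ times her gain in the competitive equilibrium from equal incomes.
\end{proposition}

\subsection{Envy-freeness and the utilitarian benchmark}\label{subUtilitarian}

If we care about the surplus $U$, a simpler mechanism is nearly the best possible. It rests on the observation that the estate can serve as its own currency: the bundle $s\one$ is worth exactly $s$ to everyone. We may thus run the auction of Green and Laffont \cite{GL} on each good, provided that we keep the trades small enough for all bills to be paid.

Start from equal division and let $\eta:=\frac1{k(k-1)}$. For each good, rank the players by reported value, breaking ties by index. Each player ranked third or lower sells $\eta$ units of the good to the player ranked first. The price per unit is the second-highest report, paid in multiples of $\one$.

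\begin{theorem}\label{thmUtilitarian}
For $k\ge3$, this mechanism is truthful and returns a complete, envy-free allocation $x$ with
\[
U(x)\ge\frac1k\Big(1-\frac1{(k-1)^2}\Big)U^* .
\]
For any $k\ge2$ and any $c>1/k$, there is a profile on which every proportional allocation has surplus less than $cU^*$.
\end{theorem}

The proof is a direct calculation, given in Appendix \ref{appUtilitarian}.

\section{Two players: Dividing versus appraising}\label{secTwo}

\subsection{What goes wrong}

Both of our mechanisms let third parties set the terms of each trade. The following result shows that this is unavoidable. It is in the spirit of Hagerty and Rogerson's theorem on bilateral trade \cite{HR}, and it holds even if goods may be discarded.

\begin{proposition}\label{proTwoImpossible}
Let $k=n=2$. For any truthful and proportional mechanism and any $C>0$, there is a profile on which some allocation gives each player a gain greater than $C$ times the sum of the two gains under the mechanism.
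\end{proposition}

\begin{proof}
Consider profiles $v_1=(a,1-a)$ and $v_2=(b,1-b)$ with $0\le b<a\le1$. Write $x(a,b)$ for the outcome, and $R_i(a,b):=v_i\cdot x_i(a,b)-\frac12\ge0$. Since $x_1+x_2\le\one$,
\begin{align*}
R_1+R_2&\le(v_1-v_2)\cdot x_1=(a-b)(x_{11}-x_{12}),\\
R_1+R_2&\le(v_2-v_1)\cdot x_2=(a-b)(x_{22}-x_{21}).
\end{align*}
Let $c\in[0,1]$ be the infimum of $(R_1+R_2)/(a-b)$ over these profiles. Then $x_{11}-x_{12}\ge c$ and $x_{22}-x_{21}\ge c$ on all of them. Player 1 could report any $a'\in(b,a)$, so truthfulness gives
\[
R_1(a,b)\ge R_1(a',b)+(a-a')c\ge(a-a')c .
\]
Letting $a'\to b$, we get $R_1(a,b)\ge(a-b)c$. The same holds for $R_2$ by symmetry. Hence $c\ge2c$, so $c=0$.

On the other hand, with $p:=(a+b)/2$, the complete allocation with $y_1=(1-\frac p2,\frac{1-p}2)$ gives each player gain $(a-b)/2$. The gains under the mechanism sum to $2(R_1+R_2)$, so the result follows.
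\end{proof}

We must therefore settle for Bayesian incentives, which brings us back to the setting of \cite{TZ}. Values are drawn from a common prior, and each player observes only his or her own. In an \emph{equilibrium}, the chooser responds optimally to every possible move of the divider, breaking ties in any way, and each type of divider maximizes his expected utility.

Divide-and-choose does not solve the problem. If one good has a very uncertain value, the divider may split it almost evenly so as to collect a tiny, safe profit on the other goods. He does so even when that one good accounts for nearly all of the possible gains.

\begin{proposition}\label{proDCFails}
For every $0<\delta<\frac12$, there is a prior on three goods, with values independent across goods and players before scaling, that has the following properties. In every equilibrium of divide-and-choose, whichever player divides, neither gain ever exceeds $9\delta$. Yet with probability $\frac12$, some allocation gives both players a gain of at least $1-4\delta$.
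\end{proposition}

The construction is in Appendix \ref{appDCFails}.

\subsection{Appraise-and-choose}

The remedy is to prevent the divider from taking any good off the table. In the \emph{appraise-and-choose} game, he must put a price on every good and be ready to trade at those prices.
\begin{enumerate}[label={(\roman*)}]
\item The divider announces prices $\pi\in\rr^n_{\ge0}$ with $\pi\cdot\one=1$.
\item The chooser selects $z\in[0,1]^n$. She receives $\frac12\big(\one+z-(\pi\cdot z)\one\big)$, and the divider receives the rest.
\end{enumerate}
In words, she may buy his half of any goods she likes, paying with a slice of the whole estate. Both bundles are nonnegative, since $0\le\pi\cdot z\le1$.\footnote{If, given the divider's values, the chooser's value for each good has no atoms, then his expected utility is continuous in $\pi$, so an equilibrium exists. In general we may let him recommend, for each good, how she should break a tie. If she follows the recommendation, his best payoff is upper semicontinuous in $\pi$, which again gives existence. The theorem holds however ties are broken.}

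Let $\omega\approx0.2785$ be the solution of $\ln(1/\omega)=1+\omega$, and let
\[
\rho:=\frac{1-\omega}{2(1+\omega)}\approx0.2822 .
\]

\begin{theorem}\label{thmAppraise}
Let the values have any joint distribution, with any correlation across goods and players. In every equilibrium of appraise-and-choose, the chooser's gain is always nonnegative. Conditional on the divider's values, his expected gain is nonnegative and
\[
\ee[U(x)]\ge\rho\,\ee[U^*].
\]
The constant $\rho$ cannot be increased, even for two goods.
\end{theorem}

\begin{proof}
Fix the divider's values $u$, and let $v$ denote the chooser's values. All expectations are conditional on $u$. Given $\pi$ and $z$, the divider gains $(\pi-u)\cdot z$ and the chooser gains $(v-\pi)\cdot z$. The surplus is half the sum of the gains. For $y\in\rr^n$, write $D(y):=\sum_gy_g^+$. Then the chooser's optimal gain is $D(v-\pi)\ge0$, and $U^*=D(v-u)$.

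Let $\pi$ be an optimal announcement, and let $B$ be the divider's expected gain from it. Announcing $u$ gains exactly zero, so $B\ge0$. Now consider the announcements $\pi_s:=u+s(\pi-u)$ for $s\in[\omega,1]$, and let
\[
\varphi_v(s):=D(v-\pi_s)=\max_z\,(v-\pi_s)\cdot z .
\]
This function is convex and piecewise linear. Wherever it is differentiable, every optimal $z$ satisfies $\varphi_v'(s)=-(\pi-u)\cdot z$, so the divider gains $-s\varphi_v'(s)$. As $\pi$ is optimal, Fubini's theorem shows that $B/s\ge\ee[-\varphi_v'(s)]$ for almost every $s$. Integrating over $[\omega,1]$ gives
\[
(1+\omega)B\ge\ee[\varphi_v(\omega)-\varphi_v(1)].
\]
Since $2\,\ee[U(x)]=B+\ee[\varphi_v(1)]$, it follows that
\[
2(1+\omega)\,\ee[U(x)]\ge\ee\big[D(v-\pi_\omega)+\omega D(v-\pi)\big].
\]
We have $D(v-\pi)=D(\pi-v)$, because the coordinates of $v-\pi$ sum to zero. Also, $D$ is sublinear and $(v-\pi_\omega)+\omega(\pi-v)=(1-\omega)(v-u)$. Thus the right-hand side is at least $(1-\omega)\,\ee[U^*]$, as required.

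For tightness, let $u=(0,1)$ and $v=(a,1-a)$, where $a\in[\omega,1]$ satisfies $\Pr[a\ge p]=\frac12(1+\omega/p)$ for $p\in[\omega,1]$. Faced with prices $(p,1-p)$, let the chooser take $z=(1,0)$ if $a\ge p$, and $z=(0,1)$ otherwise. This is optimal for her. The divider's expected gain is $p\,(2\Pr[a\ge p]-1)=\min\{p,\omega\}$, so $p=1$ is optimal for him. The surplus is then $a/2$ if $a=1$, and $-a/2$ otherwise. We compute $\ee[U^*]=\ee[a]=(1+\omega)^2/2$ and
\[
\ee[U(x)]=\Pr[a=1]-\frac{\ee[a]}2=\frac{(1+\omega)(1-\omega)}4=\rho\,\ee[U^*].\qedhere
\]
\end{proof}

By Theorem \ref{thmUtilitarian}, an arbitrator who knew both players' values could guarantee no more than half of the first-best surplus while remaining proportional. Appraise-and-choose attains more than 56\% of that figure, and its rules make no reference to the prior.

\section{Conclusions}\label{secConclusion}

Equal division requires no information, so the cost of private information should be measured against the gains beyond it. By that measure, the standard procedures can lose everything: divide-and-choose through hedging, and Partial Allocation through waste. We have shown that such losses are avoidable. With three or more players, one truthful mechanism secures a constant fraction of the gains for every coalition at once. With two players this is impossible, but a constant fraction of the surplus can still be secured in equilibrium.

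Several questions remain open. We do not know the best constants in Theorems \ref{thmCore} and \ref{thmNash}. Nor do we know the best guarantee of a two-player game in which both players expect at least their equal shares, beyond the fact that it lies between $\rho$ and $\frac12$. We do not claim that the swap mechanism is envy-free, and the guarantee of our envy-free mechanism decays with $k$. It would be valuable to know whether a single truthful mechanism can be envy-free and lie in a constant approximate core.

Finally, our arguments use additivity and equal claims in an essential way, since these are what let one player take back a copy of what another took. Partners with unequal stakes, or with complementary assets, will need a different idea.

\begin{thebibliography}{99}\small

\bibitem{AMO} R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin. \emph{Network Flows}. Prentice Hall, 1993.

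\bibitem{Bailey} M.~J. Bailey. The demand revealing process: To distribute the surplus. \emph{Public Choice}, 91, 1997.

\bibitem{BWZ} X.~Bei, W.~Wu, and S.~Zhou. The power of simple mechanisms: A tight $e$-approximation for gains from trade in matching markets. arXiv:2609.37997, 2026.

\bibitem{BCWWX} D.~Bergemann, Y.~Cai, K.~Wang, J.~Wu, and R.~Xu. Second-best trade is half efficient in multidimensional markets. arXiv:2611.14489, 2026.

\bibitem{Cavallo} R.~Cavallo. Optimal decision-making with minimal waste: Strategyproof redistribution of VCG payments. In \emph{AAMAS}, 2006.

\bibitem{ChoThomson} W.~J. Cho and W.~Thomson. Strategy-proofness in private good economies with linear preferences: An impossibility result. \emph{Games and Economic Behavior}, 142:1012--1017, 2023.

\bibitem{CGG} R.~Cole, V.~Gkatzelis, and G.~Goel. Mechanism design for fair division: Allocating divisible items without payments. In \emph{EC}, 2013. arXiv:1212.1522.

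\bibitem{CGK} P.~Cramton, R.~Gibbons, and P.~Klemperer. Dissolving a partnership efficiently. \emph{Econometrica}, 55, 1987.

\bibitem{DMSW} Y.~Deng, J.~Mao, B.~Sivan, and K.~Wang. Approximately efficient bilateral trade. In \emph{STOC}, 2022.

\bibitem{DPSV} N.~R. Devanur, C.~H. Papadimitriou, A.~Saberi, and V.~V. Vazirani. Market equilibrium via a primal--dual algorithm for a convex program. \emph{Journal of the ACM}, 55, 2008.

\bibitem{EN} F.~Echenique and M.~N\'u\~nez. Price and choose. \emph{American Economic Journal: Microeconomics}, 2025.

\bibitem{EG} E.~Eisenberg and D.~Gale. Consensus of subjective probabilities: The pari-mutuel method. \emph{Annals of Mathematical Statistics}, 30, 1959.

\bibitem{Faltings} B.~Faltings. A budget-balanced, incentive-compatible scheme for social choice. In \emph{Agent-Mediated Electronic Commerce VI}, 2005.

\bibitem{FWVP} R.~Freeman, J.~Witkowski, J.~Wortman Vaughan, and D.~M. Pennock. An equivalence between fair division and wagering mechanisms. \emph{Management Science}, 2024.

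\bibitem{GPTV} V.~Gkatzelis, A.~Psomas, X.~Tan, and P.~Verma. Getting more by knowing less: Bayesian incentive compatible mechanisms for fair division. arXiv:2306.02040, 2023.

\bibitem{GL} J.~R. Green and J.-J. Laffont. \emph{Incentives in Public Decision-Making}. North-Holland, 1979.

\bibitem{HR} K.~M. Hagerty and W.~P. Rogerson. Robust trading mechanisms. \emph{Journal of Economic Theory}, 42, 1987.

\bibitem{HPZ} D.~Halpern, A.~Psomas, and S.~Zhang. Truthful fair division under stochastic valuations. arXiv:2602.12359, 2026.

\bibitem{Hurwicz} L.~Hurwicz. On informationally decentralized systems. In \emph{Decision and Organization}. North-Holland, 1972.

\bibitem{MTW} M.~Ma, B.~Tao, and F.~Wang. Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670, 2026.

\bibitem{McAfee} R.~P. McAfee. Amicable divorce: Dissolving a partnership with simple mechanisms. \emph{Journal of Economic Theory}, 56, 1992.

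\bibitem{Murota} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{MS} R.~B. Myerson and M.~A. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 29, 1983.

\bibitem{Serizawa} S.~Serizawa. Inefficiency of strategy-proof rules for pure exchange economies. \emph{Journal of Economic Theory}, 106, 2002.

\bibitem{Shmyrev} V.~I. Shmyrev. An algorithm for finding equilibrium in the linear exchange model with fixed budgets. \emph{Journal of Applied and Industrial Mathematics}, 3, 2009.

\bibitem{ST} V.~Syrgkanis and \'E.~Tardos. Composable and efficient mechanisms. In \emph{STOC}, 2013.

\bibitem{TZ} J.~Tucker-Foltz and R.~Zeckhauser. Playing divide-and-choose given uncertain preferences. \emph{Management Science}, doi:10.1287/mnsc.2023.00350. arXiv:2207.03076.

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lemExchange}}\label{appExchange}

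Since $F-\Phi$ is linear, it suffices to prove both statements for $F$. A \emph{spending plan} for $w$ consists of numbers $b_{ig}\ge0$, one for each pair with $v_{ig}>0$, such that $\sum_gb_{ig}=w_i$ for each $i$. Write $p_g:=\sum_ib_{ig}$ and
\[
S(b):=\sum_{i,g}b_{ig}\ln v_{ig}-\sum_gp_g\ln p_g,
\]
where $0\ln0=0$. We first verify Shmyrev's formula \cite{Shmyrev},
\begin{equation}\label{equShmyrev}
F(w)=w(N)\ln w(N)+\max_bS(b).
\end{equation}
In the next two displays, we omit terms with $b_{ig}=0$ or $w_i=0$. Given a plan $b$, let $x_{ig}:=b_{ig}/p_g$ where $b_{ig}>0$, and $x_{ig}:=0$ elsewhere. Jensen's inequality, applied to each player, gives
\[
S(b)=\sum_{i,g}b_{ig}\ln\frac{v_{ig}x_{ig}}{b_{ig}}\le\sum_iw_i\ln\frac{v_i\cdot x_i}{w_i}.
\]
Conversely, given an allocation $x$ attaining $F(w)$, let $b_{ig}:=w_iv_{ig}x_{ig}/(v_i\cdot x_i)$ for players with $w_i>0$. Jensen's inequality, applied to each good, gives
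\[
\sum_iw_i\ln\frac{v_i\cdot x_i}{w_i}=\sum_{i,g}b_{ig}\ln v_{ig}+\sum_g\sum_ib_{ig}\ln\frac{x_{ig}}{b_{ig}}\le S(b),
\]
since $\sum_ix_{ig}\le1$. This proves (\ref{equShmyrev}). As $S$ is concave and the constraints are linear in $(b,w)$, the function $F$ is concave when $w(N)$ is fixed.

For the exchange property, view a plan as a flow in a network with an arc from player $i$ to good $g$ carrying $b_{ig}$, and an arc from each good $g$ to a common sink carrying $p_g$. Then $S$ is a sum of concave functions of the individual arc flows.

Let $b$ and $b'$ be optimal flows for $w$ and $w'$, and let $d:=b-b'$. The net outflow of $d$ is $w_j-w_j'$ at each player $j$. It is zero at each good, and also at the sink, because $w(N)=w'(N)$. Reverse the arcs on which $d$ is negative and apply the flow decomposition theorem \cite{AMO}. This writes $d$ as a sum of flows on cycles and on paths, all agreeing in sign with $d$ on every arc that they use. Each path starts at a player with $w_j>w_j'$ and ends at a player with $w_j<w_j'$.

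The paths starting at $i$ carry $w_i-w_i'$ units in total. Scale them down to carry $\alpha$ units, and let $\tilde d$ be their sum. Let $\mu_j$ be the amount that they deliver to player $j$, so that $0\le\mu\le(w'-w)^+$ and $\mu(N)=\alpha$. On each arc, $\tilde d$ lies between $0$ and $d$. Hence, on each arc, $b-\tilde d$ and $b'+\tilde d$ lie between $b$ and $b'$ and have the same sum as $b$ and $b'$. They are therefore spending plans for $w-\alpha\chi_i+\mu$ and $w'+\alpha\chi_i-\mu$, and concavity on each arc gives
\[
S(b)+S(b')\le S(b-\tilde d)+S(b'+\tilde d).
\]
All four budget vectors have the same total, so the lemma follows from (\ref{equShmyrev}). \qed

\section{Proof of Proposition \ref{proIndividual}}\label{appIndividual}

Let $v_1=(a,1-a)$ with $0<a<1/k$, and let every other player have values $(0,1)$. With budgets of $1/k$, the competitive prices are $(a,1-a)$. Each player other than the first buys $\frac1{k(1-a)}$ units of good 2, and so has competitive gain $a/(1-a)>a$.

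Let $x(a)$ be the outcome of the mechanism. Define
\[
s(a):=x_{11}(a)-x_{12}(a),\qquad R(a):=v_1\cdot x_1(a)-\frac1k=a\,s(a)+x_{12}(a)-\frac1k .
\]
Truthfulness says that $R(a)\ge R(a')+(a-a')s(a')$ for all $a$ and $a'$. Hence $s$ is nondecreasing. It is bounded, so it has a limit $s_0$ as $a\to0$. Proportionality gives $R(a')\ge0$, so letting $a'\to0$ yields $R(a)\ge as_0$. The gains of the other players are nonnegative, and their sum is at most
\[
k\big(1-x_{12}(a)\big)-(k-1)=k\big(a\,s(a)-R(a)\big)\le ka\,\big(s(a)-s_0\big).
\]
This is less than $\varepsilon a$ when $a$ is small enough. \qed

\section{Proof of Theorem \ref{thmUtilitarian}}\label{appUtilitarian}

We first check feasibility. A player sells at most $\eta$ of any good. The prices at which she buys are at most her own reports, which sum to $1$, so she pays at most $(k-2)\eta\one$ in total. She therefore keeps at least $\frac1k-(k-1)\eta=0$ of each good. All trades balance, so the allocation is complete.

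A player's utility is $\frac1k$ plus the sum of her profits on the separate goods. Fix a good, and let $o_1\ge o_2$ be the two highest reports of the other players. Whatever she reports, she either buys $(k-2)\eta$ units at price $o_1$, does not trade, or sells $\eta$ units at price $o_2$. An honest report selects a most profitable one of these options, for every good at once. So the mechanism is truthful.

All trades in a given good take place at one price. The buyer values the good at no less than this price, each seller values it at no more, and the remaining player values it at exactly this price. Each player thus weakly prefers her own trade to anyone else's. Summing over goods gives envy-freeness.

Let $v_{(1)g}\ge\dots\ge v_{(k)g}$ be the sorted values for good $g$. Payments cancel in the surplus, so
\[
U(x)=\eta\sum_g\sum_{r=3}^k\big(v_{(1)g}-v_{(r)g}\big)\ge\eta\,\frac{k-2}{k-1}\sum_g\sum_{r=2}^k\big(v_{(1)g}-v_{(r)g}\big)=\eta\,\frac{k-2}{k-1}\,kU^*.
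\]
The inequality holds because the term $r=2$ is the smallest. The final coefficient of $U^*$ is $\frac{k-2}{(k-1)^2}=\frac1k\big(1-\frac1{(k-1)^2}\big)$.

For the last statement, let player $k$ have values $(0,1)$ and let all others have values $(\varepsilon,1-\varepsilon)$, so that $U^*=\varepsilon$. If player $k$ receives $s$ units of good 2, the utilities of the others sum to at most $1-(1-\varepsilon)s$. The surplus is then at most $\varepsilon s$, and proportionality for the others forces $s\le\frac1{k(1-\varepsilon)}$. This is less than $c$ for small $\varepsilon$. \qed

\section{Proof of Proposition \ref{proDCFails}}\label{appDCFails}

Let $\varepsilon:=\delta^2$, and let $\theta_1$ and $\theta_2$ be independent and uniform on $\{\delta,1/\delta\}$. Before scaling, the values of the two players are
\[
u=(\theta_1,\,1+\varepsilon,\,1-\varepsilon),\qquad v=(\theta_2,\,1-\varepsilon,\,1+\varepsilon).
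\]
If $\theta_1\ne\theta_2$, give good 1 to the player who values it more, and the other two goods to the other player. They receive fractions $\frac1{1+2\delta}$ and $\frac2{2+\delta}$ of their total values. Both fractions are at least $1-2\delta$, so both gains are at least $1-4\delta$.

By symmetry, we may assume that player 1 divides. Following \cite{TZ}, describe a division by the vector $q\in[-1,1]^3$ equal to pile 1 minus pile 2, naming the piles so that $u\cdot q\ge0$. If the chooser takes pile 1 with probability $P$, the divider's expected utility exceeds half of his total value by $(\frac12-P)\,u\cdot q$.

For $\frac{1-\varepsilon}{1+\varepsilon}<c\le1$, the division $(0,1,-c)$ has $P=0$. As $c$ decreases to $\frac{1-\varepsilon}{1+\varepsilon}$, the quantity $u\cdot q$ tends to $\frac{4\varepsilon}{1+\varepsilon}$. An optimal division $q$ must therefore have $P<\frac12$ and $u\cdot q\ge\frac{4\varepsilon}{1+\varepsilon}$. Since $P<\frac12$, the chooser with $\theta_2=\theta_1$ sometimes takes pile 2, so her values satisfy $v\cdot q\le0$. Thus
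\[
\frac{4\varepsilon}{1+\varepsilon}\le u\cdot q\le(u-v)\cdot q=2\varepsilon(q_2-q_3)\le4\varepsilon .
\]
It follows that $q_2-q_3\ge2-2\varepsilon$, and hence $\abs{q_2+q_3}\le2\varepsilon$. So goods 2 and 3 together contribute at most $4\varepsilon$, in absolute value, to either player's value for $q$. This gives $\theta_1\abs{q_1}\le8\varepsilon$, so $\abs{q_1}\le8\delta$.

Up to sign, a player's gain is her value for $q$ divided by her total value, which is $\theta_i+2$. Each gain is therefore at most $\abs{q_1}+2\varepsilon\le9\delta$. \qed

\end{document}
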